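\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand\labelenumi{\normalfont\textbf{[\arabic{enumi}]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\topic}[1]{\par\vskip .4cm\noindent{\large\scshape #1.}\ }
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\id}{\mathrm{id}}
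\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{The Lie correspondence in noncommutative geometry:\\ a classification of cogroups in associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\topic{Abstract}
Affine group schemes are the representable group-valued functors on commutative algebras. Their counterparts on all associative algebras are represented by cogroups for the free product. These cogroups have been classified when they are abelian, connected graded, or complete, but not in general.

We classify them over every base ring, with no further hypothesis. Starting from Lanfranchi's Lie functor of parametrized invariant vector fields, we show that noncommutative parameters put an associative product on the Lie functor, and that the whole group is the group of quasi-invertible elements for this product. Representability then gives an equivalence between cogroups and corings without counit. We deduce that noncommutative affine groupoids are the same as corings with a grouplike element, that every cogroup in Lie algebras of characteristic zero is free and of Campbell--Hausdorff type, and that the compact algebraic dual groups of free probability are the free products of Brown algebras.

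\par\noindent\rule{\textwidth}{1pt}
\tableofcontents

\section{Introduction}
Invertible matrices form a group over every ring, whether or not the ring is commutative. Most other groups of algebraic geometry seem to need commutativity. Over a noncommutative ring the usual determinant is not multiplicative, and a product of roots of unity need not be a root of unity. This paper determines which algebraic groups exist over noncommutative rings.

Categorically, the question is to describe the representable functors from associative algebras to groups. The representing object of such a functor is a \textbf{cogroup}: an algebra $A$ with a counit, a coinverse, and a comultiplication $\Delta\colon A\to A\ast A$ with values in the free product.

\topic{Cogroups in associative algebras}
Cogroups arose in homotopy theory, in work of Kan~\cite{Kan} and Berstein~\cite{Berstein}. Voiculescu~\cite{Voiculescu} introduced their operator-algebraic version under the name of \textbf{dual groups}, and these now carry the L\'evy processes of free probability~\cite{CU}. Cogroups also appear in the theory of H-algebras~\cite{Zhang}, in renormalization~\cite{FS}, and as the noncommutative affine group schemes of Poisson reduction~\cite[Section~6]{DAlesio}.

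\topic{The abelian, graded and formal cases}
Three cases of the classification are known. Bergman and Hausknecht~\cite{BH} determined, over an arbitrary base ring, the representable functors to \emph{abelian} groups, as well as those to rings and to Lie rings. Berstein~\cite{Berstein} proved that \emph{connected graded} cogroups are free algebras and described them by coalgebras; see also~\cite{Kihara}. Finally, Ginzburg and Kapranov~\cite{GK} and Fresse~\cite{FresseLie,FresseFree} developed a Lie theory of \emph{complete} cogroups over an operad. For a quadratic operad in characteristic zero, it classifies them by algebras over the Koszul dual operad; see also~\cite[Section~4.9]{Holtkamp}.

None of these cases contains the group of units, and to our knowledge the general problem has remained open. Commutative geometry gives no reason to expect the formal answer to be the global one. There, completion at the unit forgets finite groups, identifies $\mathrm{SL}_2$ with $\mathrm{PGL}_2$ in characteristic zero, and produces only some of the formal groups.

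\topic{The Lie functor}
Lanfranchi~\cite{Lanfranchi} recently constructed an internal Lie algebra for group objects in tangent categories~\cite{CC}. His idea is to let left-invariant vector fields depend on a parameter in an arbitrary object. This defines the \textbf{Lie functor} of the group. When the Lie functor is representable, the Yoneda lemma transfers its operations to the tangent space at the unit, and the bracket is the derivative of the adjoint action.

He applies this to manifolds and to commutative affine schemes. Noncommutative affine schemes also form a tangent category~\cite{ILL}, and there the parameters carry more information. For example, the additive group and the group of units have the same Lie algebra of invariant vector fields. With a parameter algebra $R$, both Lie functors have the value $R$, but the first bracket is zero and the second is the commutator.

\topic{Main goal of the paper}
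We show that, in noncommutative geometry, the Lie functor determines the group globally and in every characteristic. The argument applies to every functor $G$ from rings over a base $k$ to groups that preserves finite limits.

We first refine the bracket of the Lie functor $\g$ to an associative product (Proposition~\ref{prop:associative}). We then use the adjoint action of $G(M_2(R))$ to construct a natural map $c\colon G(R)\to\g(R)$ such that
\begin{align*}
c(gh)=c(g)+c(h)+c(g)c(h).
\end{align*}
Theorem~\ref{thm:reconstruction} says that $c$ is a bijection onto the quasi-invertible elements of $\g(R)$. As a consequence, the following conditions are equivalent (Theorem~\ref{thm:characterization}):
\begin{enumerate}
\item $G$ is representable;
\item the Lie functor of $G$ is representable;
\item there is a bimodule $V$ with a coassociative map $V\to V\otimes_kV$ such that $G(R)$ is naturally the group of quasi-invertible elements of the convolution ring $\Hom(V,R)$.
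\end{enumerate}

The proof combines the Lie functor with three older devices. The first is to read off a ring from commutators of root subgroups, as in the theory of groups graded by root systems~\cite{Shi}. The second is to express a difference as a derivative by means of triangular matrices, as in noncommutative function theory~\cite{KVV}. The third is Whitehead's lemma~\cite{Milnor}.

\topic{The group-coring correspondence}
Our main result, Theorem~\ref{thm:main}, states that the cotangent space at the unit is an equivalence from cogroups to corings without counit. Theorem~\ref{thm:groupoids} extends it to groupoids.

Over a field, we find which cogroups are free algebras (Theorem~\ref{thm:structure}) and which algebraic groups extend to noncommutative algebras (Corollary~\ref{cor:extension}). We also classify the cogroups in Lie algebras of characteristic zero (Theorem~\ref{thm:lie}) and the algebraic dual groups (Theorem~\ref{thm:dual}). We do not treat dual groups whose comultiplication exists only after a topological completion.

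\topic{Conventions}
We fix a commutative ring $K$. An algebra is an associative unital $K$-algebra unless we say otherwise. We also fix an algebra $k$, which need not be commutative. A \textbf{$k$-ring} is an algebra $R$ with an algebra map $k\to R$, and $\Alg_k$ is the category of $k$-rings. For $k=K$ it is the category of $K$-algebras.

A bimodule is a $k$-bimodule on which $K$ acts centrally. The symbols $\Hom$ and $\otimes$ denote bimodule maps and the tensor product over $k$, and $T(V)$ is the tensor $k$-ring of $V$. Composition is written $f\circ g$, with $g$ applied first. Matrix units are denoted by $e_{ij}$, and $\eps$ is a central element with $\eps^2=0$. In a group, $[g,h]=ghg^{-1}h^{-1}$.

\section{Group functors on associative algebras}
This section introduces the functors to be classified and the examples which will turn out to exhaust them.

\subsection{Background}

\begin{definition}
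A \textbf{left exact group} over $k$ is a functor $G\colon\Alg_k\to\Grp$ that preserves finite limits. An \textbf{affine group} over $k$ is a functor $G\colon\Alg_k\to\Grp$ whose underlying set-valued functor is representable.
\end{definition}

Affine groups are left exact. By the Yoneda lemma, their category is opposite to the category of cogroups in $\Alg_k$.

We use the following properties of a left exact group without comment. First, $G(R\times S)=G(R)\times G(S)$. Next, if $S$ is a $k$-subring of $R$, then $G(S)$ is a subgroup of $G(R)$. If, moreover, $S$ is the equalizer of two maps $\varphi,\psi\colon R\to R'$, then $G(S)$ is the equalizer of $G(\varphi)$ and $G(\psi)$.

\begin{example}
The additive group $R\mapsto(R,+)$ and the groups $\GL_n$ are affine. So is the functor $Z$ that sends $R$ to the group of units which commute with the image of $k$. The union $\GL_\infty$ of the groups $\GL_n$ is left exact, because filtered colimits commute with finite limits.
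\end{example}

\subsection{The affine group of a coring}
Let $N$ be an associative ring, not necessarily unital, and let $N^+=\ZZ\oplus N$ be its unitalization. An element $a\in N$ is \textbf{quasi-invertible} if $1+a$ is a unit of $N^+$. Such elements form a group $N^\diamond$ under
\begin{align*}
a\diamond b=a+b+ab.
\end{align*}
We write $\bar a$ for the inverse of $a$ in this group. If $N$ has a unit $\eta$, then $a\mapsto\eta+a$ is an isomorphism $N^\diamond\cong N^\times$.

\begin{definition}
A \textbf{coring} over $k$ is a bimodule $V$ with a coassociative bimodule map $\delta\colon V\to V\otimes V$. \emph{No counit is required.} When $k=K$ we speak of a \textbf{coalgebra}.
\end{definition}

We write $\delta(v)=\sum v_1\otimes v_2$. For every $k$-ring $R$, the convolution $(ab)(v)=\sum a(v_1)b(v_2)$ makes $\Hom(V,R)$ an associative ring. We set
\begin{align*}
G_V(R)=\Hom(V,R)^\diamond.
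\end{align*}
This group is affine. It is represented by the $k$-ring $A_V$ generated by two bimodule maps $u,\bar u\colon V\to A_V$ subject to the relations $u\diamond\bar u=0=\bar u\diamond u$.

\begin{example}
\label{ex:units}
Let $V=k\otimes_Kk$ be the free bimodule on one generator $\omega$, so that $\Hom(V,R)=R$. For $\delta=0$ we obtain the additive group, and for $\delta(\omega)=\omega\otimes\omega$ we obtain $\GL_1$. The coring $V=k$ with $\delta(1)=1\otimes1$ gives the group $Z$.
\end{example}

\begin{example}
\label{ex:matrix}
Let $k=K$. The \textbf{matrix coalgebra}, with basis $v_{ij}$ and $\delta(v_{ij})=\sum_lv_{il}\otimes v_{lj}$, gives $\GL_n$. The coalgebra with basis $s_1,s_2,\dots$ and $\delta(s_n)=\sum_{i+j=n}s_i\otimes s_j$ gives the group of power series with constant term $1$.
\end{example}

\section{The Lie functor of a left exact group}
In this section and the next, $G$ is a left exact group over $k$. We construct its Lie functor and equip it with an associative product.

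\subsection{Bimodules as parameters}
For a $k$-ring $R$ and an $R$-bimodule $X$, let $R\ltimes X$ be the ring $R\oplus X$ in which $X$ is an ideal with zero square.

\begin{definition}
The \textbf{Lie functor} of $G$ sends a bimodule $X$ to the group
\begin{align*}
\g(X)=\ker\big(G(k\ltimes X)\to G(k)\big).
\end{align*}
\end{definition}

\begin{lemma}
\label{lem:lie-functor}
The groups $\g(X)$ are abelian and the functor $\g$ is additive. If $X$ is a bimodule over a $k$-ring $R$, then the map $k\ltimes X\to R\ltimes X$ identifies $\g(X)$ with the kernel of $G(R\ltimes X)\to G(R)$.
\end{lemma}
\begin{proof}
The group $\g(0)$ is trivial and $k\ltimes(X\oplus Y)=(k\ltimes X)\times_k(k\ltimes Y)$, so $\g$ preserves finite products. The sum $X\oplus X\to X$ therefore induces a unital operation $\g(X)\times\g(X)\to\g(X)$ which is a group homomorphism. By the Eckmann--Hilton argument, this operation is the group law and is commutative. This proves the first statement. The second holds because $k\ltimes X=k\times_R(R\ltimes X)$, and parallel arrows in a pullback square of groups have the same kernel.
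\end{proof}

We write $\g(X)$ additively from now on.

\begin{remark}
The tangent bundle of $G$ is the functor $R\mapsto G(R[\eps])$. By Lemma~\ref{lem:lie-functor}, $\g(R)$ is the group of $R$-points of the tangent space at the unit. For an affine group over $K$, it is thus the group of $R$-parametrized left-invariant vector fields, by~\cite[Proposition~4.1]{Lanfranchi}. The lemma says that this group depends only on the bimodule underlying $R$. In commutative geometry, modules are used as parameters in~\cite[Expos\'e~II]{SGA3}.
\end{remark}

A bimodule map $f\colon X\to R$ into a $k$-ring is \textbf{square-zero} if $f(X)f(X)=0$. It then extends to a $k$-ring map $k\ltimes X\to R$, and so induces a homomorphism
\begin{align*}
f_!\colon\g(X)\to G(R).
\end{align*}
For a bimodule map $f'$ and a $k$-ring map $\varphi$, we have $(\varphi\circ f\circ f')_!=G(\varphi)\circ f_!\circ\g(f')$.

\begin{lemma}
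\label{lem:square-zero}
Let $f\colon X\to R$ and $f'\colon X'\to R$ be bimodule maps such that $f(X)+f'(X')$ has zero square. Then the images of $f_!$ and $f'_!$ commute. If $X=X'$, then $(f+f')_!(a)=f_!(a)f'_!(a)$.
\end{lemma}
\begin{proof}
Put $Y=f(X)+f'(X')$. All the homomorphisms in question factor through $\g(Y)\to G(R)$. The claims follow because $\g(Y)$ is abelian and $\g$ is additive.
\end{proof}

\subsection{The product of the Lie functor}
A Lie bracket is a commutator of two infinitesimal elements. Over noncommutative rings we may choose these elements so that only one of their two products survives.

For bimodules $X$ and $Y$, consider the $k$-ring
\begin{align*}
H(X,Y)=k\oplus X\oplus Y\oplus(X\otimes Y),
\end{align*}
where $xy=x\otimes y$ for $x\in X$ and $y\in Y$, and all other products among the last three summands vanish. It contains $k\ltimes X$, $k\ltimes Y$ and $k\ltimes(X\otimes Y)$. Hence $\g(X)$, $\g(Y)$ and $\g(X\otimes Y)$ are subgroups of $G(H(X,Y))$.

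\begin{lemma}
\label{lem:box}
For $a\in\g(X)$ and $b\in\g(Y)$, the commutator $a\boxtimes b:=[a,b]$ lies in $\g(X\otimes Y)$. The operation $\boxtimes$ is biadditive and natural in $X$ and $Y$.
\end{lemma}
\begin{proof}
The preimage of $k$ under the quotient map $H(X,Y)\to k\ltimes(X\oplus Y)$ is $k\ltimes(X\otimes Y)$. Since $G$ preserves this pullback, $\g(X\otimes Y)$ is the kernel of $G(H(X,Y))\to G(k\ltimes(X\oplus Y))$. The commutator lies in this kernel because $\g(X\oplus Y)$ is abelian.

By Lemma~\ref{lem:square-zero}, $\g(X\otimes Y)$ commutes with $\g(X)$ and with $\g(Y)$. Biadditivity now follows from the group identities
\begin{align}
\label{eq:commutators}
[xy,z]=x[y,z]x^{-1}[x,z],&&[x,yz]=[x,y]\,y[x,z]y^{-1}.
\end{align}
Naturality holds because $H$ is a functor of $X$ and $Y$.
\end{proof}

\begin{definition}
Let $R$ be a $k$-ring with multiplication $\mu\colon R\otimes R\to R$. The \textbf{product} of $a,b\in\g(R)$ is $ab=\g(\mu)(a\boxtimes b)$.
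\end{definition}

This product is biadditive, and it is preserved by $\g(\varphi)$ for every $k$-ring map $\varphi$.

We regard $M_n(R)$ as a $k$-ring through the scalar matrices. Conjugation by $s\in\GL_n(\ZZ)$ is then a $k$-ring automorphism. We denote the induced automorphisms of $G(M_n(R))$ and $\g(M_n(R))$ by $x\mapsto{}^sx$. Let $\iota_{ij}\colon R\to M_n(R)$ be the map $r\mapsto re_{ij}$.

\begin{lemma}
\label{lem:matrices}
The maps $\g(\iota_{ij})$ identify $M_n(\g(R))$ with $\g(M_n(R))$. This identification respects products and conjugation by $\GL_n(\ZZ)$.
\end{lemma}
\begin{proof}
The identification and its equivariance follow from the additivity of $\g$. The map $\mu\circ(\iota_{ij}\otimes\iota_{lm})$ equals $\iota_{im}\circ\mu$ if $j=l$, and is zero otherwise. By the naturality of $\boxtimes$, the product is the matrix product.
\end{proof}

\subsection{Root elements}
For $i\neq j$ the map $\iota_{ij}$ is square-zero. We define the \textbf{root homomorphisms}
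\begin{align*}
x_{ij}=(\iota_{ij})_!\colon\g(R)\to G(M_n(R)).
\end{align*}
They are injective, by Lemma~\ref{lem:lie-functor} applied to the subring $R\ltimes Re_{ij}$ of $M_n(R)$.

\begin{lemma}
\label{lem:steinberg}
The root homomorphisms satisfy the Steinberg relations:
\begin{enumerate}
\item $[x_{ij}(a),x_{lm}(b)]=1$ if $j\neq l$ and $i\neq m$;
\item $[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)$ if $i,j,l$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
The first relation is a case of Lemma~\ref{lem:square-zero}. For the second, the maps $\iota_{ij}$, $\iota_{jl}$ and $\iota_{il}\circ\mu$ together define a $k$-ring map $H(R,R)\to M_n(R)$. Apply it to the equation $[a,b]=a\boxtimes b$.
\end{proof}

\begin{proposition}
\label{prop:associative}
For every $k$-ring $R$, the product of $\g(R)$ is associative.
\end{proposition}
\begin{proof}
In $G(M_4(R))$, put $x=x_{12}(a)$, $y=x_{23}(a')$ and $z=x_{34}(a'')$. We compute:
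\begin{align*}
x_{14}\big(a(a'a'')\big)\,x_{24}(a'a'')&=x[y,z]x^{-1}\tag{Lemma~\ref{lem:steinberg}}\\
&=[xyx^{-1},z]\tag{$x$ commutes with $z$}\\
&=[x_{13}(aa')\,y,z]\tag{Lemma~\ref{lem:steinberg}}\\
&=x_{24}(a'a'')\,x_{14}\big((aa')a''\big).\tag{\eqref{eq:commutators} and Lemma~\ref{lem:steinberg}}
\end{align*}
The images of $x_{14}$ and $x_{24}$ commute, and $x_{14}$ is injective. Hence $a(a'a'')=(aa')a''$.
\end{proof}

\section{The reconstruction of a group from its Lie functor}
So far we have used only infinitesimal elements of $G$. To reach an arbitrary $g\in G(R)$, we place it in a corner of $G(M_2(R))$ and conjugate by an elementary matrix. This changes it by an infinitesimal element, and we prove that this element determines $g$.

\subsection{The adjoint cocycle}
For $g\in G(R)$, let $d(g)\in G(M_n(R))$ be the element $(g,1,\dots,1)$ of the diagonal subgroup $G(R^n)=G(R)^n$. Put $\tau=1+e_{12}\in\GL_n(\ZZ)$.

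Take $n=2$. The upper triangular matrices form the subring $(R\times R)\ltimes Re_{12}$. By Lemma~\ref{lem:lie-functor}, the kernel of $G((R\times R)\ltimes Re_{12})\to G(R\times R)$ is the image of $x_{12}$. The element $d(g)$ normalizes this kernel. Conjugation by $\tau$ preserves the subring and induces the identity on its quotient $R\times R$. Therefore the equations
\begin{align}
\label{eq:cocycle}
d(g)\,x_{12}(b)\,d(g)^{-1}=x_{12}(g\cdot b),&&d(g)\,\big({}^\tau d(g)\big)^{-1}=x_{12}(c(g))
\end{align}
define unique elements $g\cdot b$ and $c(g)$ of $\g(R)$, for $b\in\g(R)$.

\begin{definition}
The map $c\colon G(R)\to\g(R)$ is the \textbf{adjoint cocycle} of $G$.
\end{definition}

By construction, $c$ is natural in $R$ and in $G$. For $G=\GL_1$ it is the map $g\mapsto g-1$.

\begin{lemma}
\label{lem:adjoint}
For $g\in G(R)$ and $b\in\g(R)$, we have $g\cdot b=b+c(g)b$.
\end{lemma}
\begin{proof}
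For $j=2,3$, embed $M_2(R)\times R$ in $M_3(R)$ so that the first factor occupies the rows and columns $1$ and $j$. The map $x\mapsto(x,1)$ gives a homomorphism $G(M_2(R))\to G(M_3(R))$. It sends $d(g)$ to $d(g)$ and $x_{12}(b)$ to $x_{1j}(b)$, and for $j=2$ it commutes with conjugation by $\tau$. Writing $d=d(g)$, we obtain from~\eqref{eq:cocycle} the following equations in $G(M_3(R))$:
\begin{align*}
d\,x_{13}(b)\,d^{-1}=x_{13}(g\cdot b),&&d=x_{12}(c(g))\;{}^\tau d.
\end{align*}

The elements $d$ and $x_{23}(b)$ commute, because they lie in different factors of $G(R\times M_2(R))$. Hence ${}^\tau d$ commutes with $y={}^\tau x_{23}(b)$. Since $\tau(re_{23})\tau^{-1}=re_{13}+re_{23}$, Lemma~\ref{lem:square-zero} gives $y=x_{13}(b)x_{23}(b)$. Thus:
\begin{align*}
x_{13}(g\cdot b)\,x_{23}(b)&=d\,y\,d^{-1}\tag{$d$ commutes with $x_{23}(b)$}\\
&=x_{12}(c(g))\,y\,x_{12}(c(g))^{-1}\tag{${}^\tau d$ commutes with $y$}\\
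&=x_{13}\big(b+c(g)b\big)\,x_{23}(b).\tag{Lemma~\ref{lem:steinberg}}
\end{align*}
The injectivity of $x_{13}$ finishes the proof.
\end{proof}

\begin{proposition}
\label{prop:homomorphism}
The adjoint cocycle is a group homomorphism $G(R)\to\g(R)^\diamond$.
\end{proposition}
\begin{proof}
By~\eqref{eq:cocycle},
\begin{align*}
x_{12}(c(gh))=d(g)\,x_{12}(c(h))\,\big({}^\tau d(g)\big)^{-1}=x_{12}(g\cdot c(h))\,x_{12}(c(g)).
\end{align*}
Lemma~\ref{lem:adjoint} turns this into $c(gh)=c(g)\diamond c(h)$. Since $c(1)=0$, each $c(g)$ is quasi-invertible.
\end{proof}

The next lemma says that $c$ is the identity on infinitesimal elements.

\begin{lemma}
\label{lem:infinitesimal}
If $f\colon X\to R$ is square-zero and $a\in\g(X)$, then $c(f_!(a))=\g(f)(a)$. In particular, $c(x_{ij}(a))=ae_{ij}$ in $M_n(\g(R))$ for $a\in\g(R)$.
\end{lemma}
\begin{proof}
We have $d(f_!(a))=(\iota_{11}\circ f)_!(a)$. Since $\tau(re_{11})\tau^{-1}=re_{11}-re_{12}$, its conjugate by $\tau$ is $(\iota_{11}\circ f-\iota_{12}\circ f)_!(a)$. The matrices with entries in $f(X)$ have pairwise zero products, so Lemma~\ref{lem:square-zero} gives
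\begin{align*}
x_{12}\big(c(f_!(a))\big)=(\iota_{12}\circ f)_!(a)=x_{12}\big(\g(f)(a)\big).&\qedhere
\end{align*}
\end{proof}

\subsection{The adjoint cocycle is bijective}

\begin{proposition}
\label{prop:injective}
The adjoint cocycle is injective.
\end{proposition}
\begin{proof}
Suppose that $c(g)=0$, so that $d(g)={}^\tau d(g)$. Consider the inclusion $R\times R\to M_2(R)$ and its conjugate by $\tau$. Since
\begin{align*}
\tau\diag(r,r')\tau^{-1}=\diag(r,r')+(r'-r)e_{12},
\end{align*}
their equalizer is the diagonal copy of $R$ in $R\times R$. Hence $(g,1)$ lies in the diagonal of $G(R)\times G(R)$, and $g=1$.
\end{proof}

For surjectivity we use a second equalizer. For $m\in M_2(R)$, we have in $M_2(R[\eps])$
\begin{align}
\label{eq:diagonal}
(1+\eps e_{11})\,m\,(1+\eps e_{11})^{-1}=m\quad\Longleftrightarrow\quad m\text{ is diagonal}.
\end{align}

\begin{proposition}
\label{prop:surjective}
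Every $a\in\g(R)^\diamond$ is of the form $c(g)$ with $g\in G(R)$.
\end{proposition}
\begin{proof}
Put $N=\g(R)$. By Lemma~\ref{lem:matrices} and Proposition~\ref{prop:homomorphism}, the map
\begin{align*}
1+c\colon G(M_2(R))\to\GL_2(N^+)
\end{align*}
is a homomorphism. Its image $P$ lies in the kernel of $\GL_2(N^+)\to\GL_2(\ZZ)$. By the naturality of $c$, the subgroup $\GL_2(\ZZ)$ normalizes $P$. Hence $Q=P\cdot\GL_2(\ZZ)$ is a group, and $P$ is the kernel of $Q\to\GL_2(\ZZ)$.

By Lemma~\ref{lem:infinitesimal}, $P$ contains $1+be_{12}$ and $1+be_{21}$ for all $b\in N$. So $Q$ contains $1+te_{12}$ and $1+te_{21}$ for all $t\in N^+$. If $t$ is a unit, then $Q$ contains
\begin{align*}
w(t)=(1+te_{12})(1-t^{-1}e_{21})(1+te_{12})=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},
\end{align*}
and therefore also $w(t)w(-1)=\diag(t,t^{-1})$. For $t=1+a$, this matrix maps to the identity of $\GL_2(\ZZ)$, so it lies in $P$. We have found $x\in G(M_2(R))$ with $c(x)=\diag(a,\bar a)$.

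Let $\varphi\colon M_2(R)\to M_2(R[\eps])$ be the inclusion, and let $\psi$ be its conjugate by $1+\eps e_{11}$. By~\eqref{eq:diagonal}, the equalizer of $\varphi$ and $\psi$ is $R\times R$. The element $c(x)$ comes from $\g(R\times R)$, so
\begin{align*}
c\big(G(\varphi)(x)\big)=\g(\varphi)(c(x))=\g(\psi)(c(x))=c\big(G(\psi)(x)\big).
\end{align*}
By Proposition~\ref{prop:injective}, $G(\varphi)(x)=G(\psi)(x)$. Hence $x$ is an element $(g,g')$ of $G(R\times R)$. The naturality of $c$ for the inclusion $R\times R\to M_2(R)$ and for the first projection $R\times R\to R$ gives $c(g)=a$.
\end{proof}

Propositions~\ref{prop:homomorphism}, \ref{prop:injective} and~\ref{prop:surjective} together prove the following.

\begin{theorem}
\label{thm:reconstruction}
For every left exact group $G$ over $k$, the adjoint cocycle is an isomorphism
\begin{align*}
c\colon G(R)\xrightarrow{\ \cong\ }\g(R)^\diamond,
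\end{align*}
natural in $R$ and in $G$.
\end{theorem}

\subsection{A full characterization of affine groups}
As in~\cite{Lanfranchi}, representability turns the operations on the Lie functor into structure on a single object.

\begin{theorem}
\label{thm:characterization}
For a left exact group $G$ over $k$, the following are equivalent:
\begin{enumerate}
\item $G$ is affine;
\item the Lie functor of $G$ is represented by a bimodule;
\item $G\cong G_V$ for a coring $V$.
\end{enumerate}
If $G$ is represented by $A$ and $I$ is the kernel of the counit $A\to k$, one may take $V=I/I^2$.
\end{theorem}
\begin{proof}
Assume [1]. An element of $\g(X)$ is a $k$-ring map $A=k\oplus I\to k\ltimes X$ that lifts the counit. This is the same as a bimodule map $I/I^2\to X$, which proves [2].

Assume [2] and write $\g=\Hom(V,-)$. The two additions agree, since both are induced by $X\oplus X\to X$. Define
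\begin{align}
\label{eq:delta}
\delta=\id_V\boxtimes\id_V\in\g(V\otimes V)=\Hom(V,V\otimes V).
\end{align}
By naturality, $a\boxtimes b=(a\otimes b)\circ\delta$. So the product of $\g(R)$ is convolution. Let $j\in\g(T(V))$ be the inclusion of $V$. By Proposition~\ref{prop:associative} we have $(jj)j=j(jj)$, which is the coassociativity of $\delta$. Now [3] follows from Theorem~\ref{thm:reconstruction}.

Finally, [3] implies [1] because $A_V$ represents $G_V$.
\end{proof}

\section{The group-coring correspondence}
We now upgrade Theorem~\ref{thm:characterization} to an equivalence of categories. Since the base $k$ may be noncommutative, the result for groups also yields a classification of groupoids.

\subsection{The correspondence for groups}

\begin{theorem}
\label{thm:main}
For every algebra $k$, the functor $V\mapsto A_V$ is an equivalence from corings over $k$, without counit, to cogroups in $\Alg_k$. Its inverse sends a cogroup $A$ to $I/I^2$ with the comultiplication~\eqref{eq:delta}. In particular, every homomorphism $G_V\to G_W$ is precomposition with a unique coring map $W\to V$.
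\end{theorem}
\begin{proof}
A homomorphism of affine groups induces a natural map of Lie functors. This map preserves $\boxtimes$, which is a commutator. Hence $A\mapsto(I/I^2,\delta)$ is a functor. By Theorem~\ref{thm:reconstruction}, the isomorphism $A\cong A_{I/I^2}$ is natural.

It remains to compute the coring attached to $G_V$. The kernel of $G_V(k\ltimes X)\to G_V(k)$ is $\Hom(V,X)$, so $V$ represents the Lie functor. Take $a\colon V\to X$ and $b\colon V\to Y$. In the ring $\Hom(V,H(X,Y))$ we have $a^2=b^2=ba=0$, and therefore
\begin{align*}
(1+a)(1+b)(1-a)(1-b)=1+ab.
\end{align*}
Thus $a\boxtimes b=(a\otimes b)\circ\delta$, and~\eqref{eq:delta} returns the original comultiplication. These identifications are natural in $V$.
\end{proof}

\begin{remark}
The last computation shows that $G_V$ is abelian exactly when $\delta=0$, in which case $A_V=T(V)$. This is the description of abelian cogroups due to Bergman and Hausknecht~\cite{BH}.
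\end{remark}

\begin{remark}
The adjoint action of $a\in G_V(R)$ on $\g(R)$ is conjugation by $1+a$. Its derivative, which is the internal Lie bracket by~\cite[Theorem~5.8]{Lanfranchi}, is $(a,b)\mapsto ab-ba$. With matrix parameters the bracket determines the product, because the bracket of $ae_{12}$ and $be_{23}$ is $(ab)e_{13}$.
\end{remark}

\subsection{The correspondence for groupoids}
Fix an algebra $B$. An \textbf{affine groupoid} over $B$ is a functor $\GG$ from algebras to groupoids whose functor of objects is $\Alg_K(B,-)$ and whose functor of arrows is representable. Morphisms are natural functors that are the identity on objects.

A \textbf{coring with a grouplike element} is a coring $C$ over $B$, with a counit $\kappa\colon C\to B$ and an element $\omega$ such that $\delta(\omega)=\omega\otimes\omega$ and $\kappa(\omega)=1$; see~\cite{Brzezinski}. For algebra maps $\rho,\sigma\colon B\to R$, let $C(\rho,\sigma)$ be the set of additive maps $f\colon C\to R$ such that
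\begin{align*}
f(bxb')=\sigma(b)f(x)\rho(b').
\end{align*}
These are the hom-sets of a category. Composition is convolution, and the identity of $\rho$ is $1_\rho=\rho\circ\kappa$. The isomorphisms $f$ with $f(\omega)=1$ form a groupoid $\GG_C(R)$. The functor $\GG_C$ is an affine groupoid, because the data $(\rho,\sigma,f,f^{-1})$ are described by generators and relations.

\begin{theorem}
\label{thm:groupoids}
The functor $C\mapsto\GG_C$ is an anti-equivalence from corings over $B$ with a grouplike element to affine groupoids over $B$.
\end{theorem}
\begin{proof}
Let $\GG$ be an affine groupoid. Conjugation by $r\in R^\times$ induces an automorphism ${}^r(-)$ of $\GG(R)$.

\emph{Step 1: the coring.} For a $B$-ring $\rho\colon B\to R$, put
\begin{align*}
E(\rho)=\{(\gamma,r)\mid r\in R^\times,\ \gamma\colon{}^r\rho\to\rho\},&&(\gamma,r)(\gamma',r')=(\gamma\circ{}^r\gamma',rr').
\end{align*}
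This functor is cut out by equations in a product of representable functors, so $E$ is an affine group over $B$. It comes with homomorphisms $Z\to E$, $z\mapsto(\id,z)$, and $E\to\GL_1$, $(\gamma,r)\mapsto r$. Their composite is the inclusion.

Apply Theorem~\ref{thm:main} with $k=B$, and use Example~\ref{ex:units}. We obtain a coring $C$ with $c\colon E\cong G_C$, a bimodule map $\kappa\colon C\to B$, and an element $\omega$ with $\delta(\omega)=\omega\otimes\omega$ and $\kappa(\omega)=1$, such that
\begin{align*}
c(\id,z)=(z-1)1_\rho,&&c(\gamma,r)(\omega)=r-1.
\end{align*}
Here $1_\rho=\rho\circ\kappa$, and we must show that $\kappa$ is a counit. We have
\begin{align*}
(\id,z)(\gamma,r)(\id,z)^{-1}=({}^z\gamma,zrz^{-1}).
\end{align*}
So conjugation by $(\id,z)$ is the automorphism induced by the $B$-ring map $z(-)z^{-1}$. We use this over $M_3(R)$ with $z=1+e_{12}$, on the element $x_{23}(b)$ for $b\in C(\rho,\rho)$. After applying $c$, it reads
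\begin{align*}
be_{23}+(1_\rho b)e_{13}=be_{23}+be_{13}.
\end{align*}
Hence $1_\rho b=b$. In the same way, $z=1+e_{23}$ and $x_{12}(b)$ give $b1_\rho=b$. Taking for $b$ the inclusion of $C$ in its tensor $B$-ring, we see that $\kappa$ is a counit. Consequently $\Phi=1_\rho+c$ is a natural isomorphism $E(\rho)\cong C(\rho,\rho)^\times$, with
\begin{align}
\label{eq:Phi}
\Phi(\id,z)=z1_\rho,&&\Phi(\gamma,r)(\omega)=r.
\end{align}

\emph{Step 2: a functor $F\colon\GG\to\GG_C$.} If $\pi=\diag(\rho_1,\dots,\rho_n)\colon B\to M_n(R)$, then $C(\pi,\pi)$ is the ring of matrices whose $(i,j)$ entry lies in $C(\rho_j,\rho_i)$. An arrow of $\GG(M_n(R))$ is called diagonal if it lies in $\GG(R^n)=\GG(R)^n$. By naturality, $\Phi$ is computed blockwise on the elements that come from a subring of block diagonal matrices.

Let $w=e_{12}+e_{21}$ and let $y=(\theta,w)\in E(\diag(\sigma,\rho))$. We claim that
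\begin{align}
\label{eq:antidiagonal}
\theta\text{ is diagonal}\quad\Longleftrightarrow\quad\Phi(y)\text{ is antidiagonal}.
\end{align}
Work over $M_2(R[\eps])$ and put $z_i=1+\eps e_{ii}$, so that $z_1w=wz_2$. The equation $(\id,z_1)y=y(\id,z_2)$ says that ${}^{z_1}\theta=\theta$. The functor of arrows preserves equalizers, so by~\eqref{eq:diagonal} this means that $\theta$ is diagonal. By~\eqref{eq:Phi}, the same equation is equivalent to $e_{11}\Phi(y)=\Phi(y)e_{22}$. This proves the claim.

For an arrow $\gamma\colon\rho\to\sigma$ of $\GG(R)$, put
\begin{align*}
s(\gamma)=(\diag(\gamma,\gamma^{-1}),w)\in E(\diag(\sigma,\rho)).
\end{align*}
Let $F(\gamma)\in C(\rho,\sigma)$ be the $(1,2)$ entry of $\Phi(s(\gamma))$. This matrix is antidiagonal and $s(\gamma)^2=1$, so $F(\gamma)$ is invertible. By~\eqref{eq:Phi}, $F(\gamma)(\omega)=1$.

Given a second arrow $\gamma'\colon\sigma\to\nu$, consider the following elements of $E(\diag(\nu,\sigma,\rho))$, where $w_{ij}$ is the matrix of the transposition $(i\,j)$:
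\begin{gather*}
s_{12}=(\diag(\gamma',\gamma'^{-1},\id),w_{12}),\qquad s_{23}=(\diag(\id,\gamma,\gamma^{-1}),w_{23}),\\
s_{13}=(\diag(\gamma'\circ\gamma,\id,(\gamma'\circ\gamma)^{-1}),w_{13}).
\end{gather*}
They multiply like monomial matrices whose entries are arrows, so $s_{12}s_{23}s_{12}=s_{13}$. Each has the form $(s(-),1)$ over a subring $M_2(R)\times R$. Applying $\Phi$ and comparing $(1,3)$ entries gives $F(\gamma')F(\gamma)=F(\gamma'\circ\gamma)$. Hence $F$ is a functor. It is natural in $R$ and in $\GG$.

\emph{Step 3: $F$ is an isomorphism.} For a loop $\lambda$ at $\rho$ we have $s(\lambda)=(\diag(\lambda,\lambda^{-1}),1)(\id,w)$, so $F(\lambda)=\Phi(\lambda,1)$. By~\eqref{eq:Phi}, $F$ is bijective on loops. It remains to show that $\GG(R)$ has an arrow $\rho\to\sigma$ whenever $\GG_C(R)$ has one, say $f$. The antidiagonal matrix $fe_{12}+f^{-1}e_{21}$ is invertible and takes the value $w$ at $\omega$. It therefore equals $\Phi(\theta,w)$ for some $\theta\colon\diag(\rho,\sigma)\to\diag(\sigma,\rho)$. By~\eqref{eq:antidiagonal}, $\theta$ is diagonal, and its first component is the required arrow.

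\emph{Step 4: the other composite.} Suppose that $\GG=\GG_D$. Then $(f,r)\mapsto fr$ is a natural group isomorphism $E(\rho)\to D(\rho,\rho)^\times$, with inverse $h\mapsto(h\,h(\omega)^{-1},h(\omega))$. It satisfies the equations~\eqref{eq:Phi}. By Theorem~\ref{thm:main}, it identifies $C$ with $D$, together with their counits and grouplike elements, naturally in $D$.
\end{proof}

\section{The correspondence over a field}
In this section $k=K$ is a field. We apply Theorem~\ref{thm:main} to algebraic groups, to Lie algebras, and to dual groups.

We write $V^\vee=\Hom(V,K)$ for the dual algebra of a coalgebra $V$. Every coalgebra is the union of its finite-dimensional subcoalgebras; this is the fundamental theorem of coalgebras~\cite{Sweedler}, applied after adjoining a counit. A coalgebra is \textbf{conilpotent} if each element is killed by some iterate of $\delta$. In that case every power series without constant term can be evaluated on $a\in\Hom(V,R)$. In particular, every $a$ is quasi-invertible, and $A_V=T(V)$.

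\subsection{Cogroups in algebraic geometry}
The cogroups of Berstein and Fresse are free. The next theorem shows what remains of this property without a grading or a completion.

\begin{theorem}
\label{thm:structure}
Let $A$ be a cogroup in $\Alg_K$ with coalgebra $V$.
\begin{enumerate}
\item The algebra $A$ is formally smooth: algebra maps out of $A$ lift along every surjection with nilpotent kernel.
\item It is a free algebra if and only if $V$ is conilpotent.
\item It is finitely generated if and only if $V$ is finite-dimensional.
\item If $A$ is finitely generated and $K$ is algebraically closed, then $A$ is, as an algebra, the free product of a free algebra and of the algebras representing some groups $\GL_{n_1},\dots,\GL_{n_m}$.
\end{enumerate}
\end{theorem}
\begin{proof}
[1] If $J\subseteq R$ is a nilpotent ideal, then $\Hom(V,R)\to\Hom(V,R/J)$ is surjective with nilpotent kernel. So quasi-invertible elements lift.

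[2] We have seen one direction. Suppose that $A$ is free, and let $W\subseteq V$ be a finite-dimensional subcoalgebra. For commutative $R$ and $a\in G_V(R)$, let $L_a$ be left multiplication by $a|_W$ on the free $R$-module $\Hom(W,R)$, and put
\begin{align}
\label{eq:character}
\chi(a)=\det(1+L_a)\in R^\times.
\end{align}
By the Yoneda lemma, $\chi$ is a unit of the abelianization of $A$, which is a polynomial ring. Hence $\chi$ is the constant $\chi(0)=1$. For $a\in V^\vee$, the element $ta$ lies in $G_V(K[[t]])$, so $\det(1+tL_a)=1$ and $L_a$ is nilpotent. Thus $W^\vee$ is a finite-dimensional nil algebra, and so it is nilpotent. This means that $W$ is conilpotent.

[3] We have $V=I/I^2$, and $A$ is generated by $u(V)$ and $\bar u(V)$.

[4] By Wedderburn's principal theorem, $V^\vee=S\oplus J$, where $J$ is a nilpotent ideal and $S\cong\prod_iM_{n_i}(K)$ is a subalgebra. An element of $V^\vee\otimes R$ is quasi-invertible exactly when its component in $S\otimes R$ is. As a set-valued functor, $G_V$ is therefore $R\mapsto\prod_i\GL_{n_i}(R)\times R^{\dim J}$.
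\end{proof}

Some groups were already known not to extend to noncommutative algebras; see~\cite{FS} for formal diffeomorphisms. For groups of finite type, we can now list all those that do.

\begin{corollary}
\label{cor:extension}
An affine group scheme $\Gamma$ of finite type over $K$ is the restriction to commutative algebras of an affine group if and only if $\Gamma\cong(N\otimes-)^\diamond$ for a finite-dimensional algebra $N$, not necessarily unital. In particular, no nontrivial finite or semisimple group scheme is such a restriction.
\end{corollary}
\begin{proof}
If $\Gamma$ is the restriction of $G_V$, then $N=V^\vee$ is its tangent space at the unit, which is finite-dimensional. For the converse, take $V=N^\vee$.

Such a group is the open subscheme of the affine space $N$ on which the determinant~\eqref{eq:character}, with $W=V$, is invertible. So it is smooth and connected, and it is finite only if it is trivial. If the character $\chi$ is trivial, the proof of [2] shows that $N$ is nilpotent, so $\Gamma$ is unipotent. A nontrivial semisimple group has no nontrivial character and is not unipotent.
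\end{proof}

\subsection{Cogroups in Lie algebras}
Let $K$ have characteristic zero, and let $V$ be a conilpotent cocommutative coalgebra. For a Lie algebra $\h$, the space $\Hom(V,\h)$ is a Lie subalgebra of the convolution algebra $\Hom(V,U\h)$, where $U\h$ is the enveloping algebra. The Campbell--Hausdorff series converges pointwise on $V$ and makes $\Hom(V,\h)$ a group. For Lie algebras, the next theorem removes the grading and completeness hypotheses of~\cite{FresseLie,FresseFree}.

\begin{theorem}
\label{thm:lie}
In characteristic zero, every representable functor $F$ from Lie algebras to groups is isomorphic to $\h\mapsto\Hom(V,\h)$, with the Campbell--Hausdorff product, for a conilpotent cocommutative coalgebra $V$. In particular, every cogroup in Lie algebras is a free Lie algebra.
\end{theorem}
\begin{proof}
Let $L$ represent $F$. Since $F(0)$ is trivial, the unit of $F(\h)$ is the zero map. The restriction $G$ of $F$ to associative algebras is represented by $UL$. Hence $c\colon G\cong G_V$ for a coalgebra $V$.

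Let $D\colon U\h\to U\h\otimes U\h$ be the usual coproduct. Its primitive elements are the elements of $\h$. The map $U\h\times U\h\to U\h\otimes U\h$ given by $(r,r')\mapsto r\otimes1+1\otimes r'$ is a map of Lie algebras, so $F$ sends it to a group homomorphism. Take $g\colon L\to U\h$ in $G(U\h)$ and evaluate this homomorphism on $(g,g)=(g,1)(1,g)$. We find that the group product of $g\otimes1$ and $1\otimes g$ is the map $g\otimes1+1\otimes g$. Therefore $g$ lies in $F(\h)$ if and only if $D\circ g$ equals this product. In terms of $a=c(g)$, the condition is
\begin{align}
\label{eq:grouplike}
D\circ a=(a\otimes1)\diamond(1\otimes a).
\end{align}

First take $\h=L$, and let $g$ be the inclusion. Then $a$ is the universal map $u\colon V\to UL\cong A_V$. It takes values in the augmentation ideal $I$ and induces $V\cong I/I^2$, so it is injective. Equation~\eqref{eq:grouplike} says that $u$ is a coalgebra map from $V$ to $I$ with the reduced coproduct. The latter coalgebra is cocommutative and conilpotent. Hence so is $V$.

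Now let $\h$ be arbitrary. The assignment $a\mapsto\ell=\log(1+a)$ is a bijection $G_V(U\h)\to\Hom(V,U\h)$, and it takes $\diamond$ to the Campbell--Hausdorff product. Since $V$ is cocommutative, $a\otimes1$ and $1\otimes a$ commute. So~\eqref{eq:grouplike} is equivalent to $D\circ\ell=\ell\otimes1+1\otimes\ell$, that is, to $\ell(V)\subseteq\h$. This gives a natural isomorphism $F(\h)\cong\Hom(V,\h)$, and $L$ is free on $V$.
\end{proof}

\subsection{Cogroups in free probability}
Let $K=\CC$. An \textbf{algebraic dual group} is a cogroup in the category of unital complex $*$-algebras; compare~\cite{Voiculescu,CU}. We call it \textbf{compact} if its group of $*$-homomorphisms to $\CC$ is compact for the topology of pointwise convergence. Equivalently, these homomorphisms are bounded on each element of the algebra. This holds, for instance, when the algebra has an enveloping $C^*$-algebra.

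A \textbf{$*$-coalgebra} is a coalgebra $V$ with an antilinear involution $\sharp$ such that $\delta(v^\sharp)=\sum v_2^\sharp\otimes v_1^\sharp$. For a $*$-algebra $R$, the formula $a^*(v)=a(v^\sharp)^*$ is an involution of the algebra $\Hom(V,R)$. The groups
\begin{align*}
\mathrm{U}_V(R)=\{a\in\Hom(V,R)\mid a\diamond a^*=0=a^*\diamond a\}
\end{align*}
form a representable functor, and so define an algebraic dual group. The \textbf{standard} matrix $*$-coalgebra is that of Example~\ref{ex:matrix}, with $v_{ij}^\sharp=v_{ji}$. It gives the group $\mathrm{U}_n(R)$ of unitary matrices, which is represented by the \textbf{Brown algebra}~\cite{Brown}.

\begin{theorem}
\label{thm:dual}
Every algebraic dual group $A$ represents $\mathrm{U}_V$ for a $*$-coalgebra $V$. It is compact if and only if it represents a possibly infinite product $\prod_i\mathrm{U}_{n_i}$, that is, if and only if it is a free product of Brown algebras as a dual group.
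\end{theorem}
\begin{proof}
The coproduct of $*$-algebras is their free product as algebras. So $A$ is a cogroup in $\Alg_\CC$, and we identify it with $A_V$.

For an algebra $R$, let $R^\dagger$ be $R$ with the opposite product and the conjugate scalar action. Define the coalgebra $V^\dagger$ in the same way. Since $\Delta$ is a $*$-homomorphism, precomposition with the involution of $A$ is a natural group isomorphism $G_V(R)\to G_V(R^\dagger)$. The sets $\Hom(V,R^\dagger)$ and $\Hom(V^\dagger,R)$ are equal and carry opposite products. So $a\mapsto\bar a$ is a natural isomorphism $G_V(R^\dagger)\to G_{V^\dagger}(R)$.

By Theorem~\ref{thm:main}, the composite $G_V\to G_{V^\dagger}$ is precomposition with a coalgebra isomorphism $\sharp\colon V^\dagger\to V$. Evaluating it on the universal element $u$ gives
\begin{align*}
\bar u(v)^*=u(v^\sharp).
\end{align*}
Modulo $I^2$ we have $\bar u=-u$. Hence $\sharp$ is minus the map induced by $*$ on $I/I^2$, and so it is an involution. The elements $\bar u(v)$ generate $A$ as a $*$-algebra. Thus the algebra map $A\to R$ attached to $a\in G_V(R)$ preserves $*$ exactly when $\bar a(v)^*=a(v^\sharp)$ for all $v$, that is, when $\bar a=a^*$. This proves the first statement.

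A product of unitary groups $\mathrm{U}_{n_i}(\CC)$ is compact. Conversely, suppose that $A$ is compact. Let $W\subseteq V$ be a finite-dimensional $\sharp$-stable subcoalgebra; these exhaust $V$. A self-adjoint $h\in W^\vee$ lifts to a self-adjoint $\tilde h\in V^\vee$. For real $t$, the series $e^{it\tilde h}-1$ converges on each finite-dimensional subcoalgebra and lies in $\mathrm{U}_V(\CC)$. So $e^{ith}$ is bounded in $\CC\oplus W^\vee$. Hence $h$ is diagonalizable with real eigenvalues in the regular representation of $\CC\oplus W^\vee$. We use this fact three times.

First, the radical of $W^\vee$ is $*$-stable and its self-adjoint elements are nilpotent, so it vanishes. Thus $W^\vee$ is a product of matrix algebras. Second, the involution fixes each minimal central idempotent $e$, since otherwise $i(e-e^*)$ would be self-adjoint with eigenvalue $i$. On each factor, the involution is therefore the adjoint for a nondegenerate Hermitian form. Third, this form is definite, since an isotropic vector $\xi\neq0$ would give the nonzero self-adjoint nilpotent operator $\langle-,\xi\rangle\xi$.

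It follows that $W$ is the direct sum of its minimal nonzero subcoalgebras, and that each of them is a standard matrix $*$-coalgebra. The same then holds for $V$, so $\mathrm{U}_V\cong\prod_i\mathrm{U}_{n_i}$.
\end{proof}

We end by spelling out what the classification says about some familiar groups.

\begin{example}
A one-dimensional coalgebra has a basis element $v$ with either $\delta(v)=0$ or $\delta(v)=v\otimes v$. So, over every field, the additive group and $\GL_1$ are the only affine groups with a one-dimensional tangent space. By Corollary~\ref{cor:extension}, no representable group functor on associative algebras restricts to $\mathrm{SL}_2$, however one tries to define the determinant. By Theorem~\ref{thm:dual}, the only compact groups that occur as the group of $*$-characters of an algebraic dual group are products of unitary groups. In particular, $\mathrm{SU}(n)$, $\mathrm{O}(n)$ and the symmetric group $S_n$ do not occur for $n\geq2$.
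\end{example}

\begin{thebibliography}{99}
\bibitem{BH} G.~M. Bergman and A.~O. Hausknecht, \emph{Cogroups and co-rings in categories of associative rings}, Math. Surveys Monogr. 45, Amer. Math. Soc., 1996.
\bibitem{Berstein} I.~Berstein, On co-groups in the category of graded algebras, \emph{Trans. Amer. Math. Soc.} 115 (1965), 257--269.
\bibitem{Brown} L.~G. Brown, Ext of certain free product $C^*$-algebras, \emph{J. Operator Theory} 6 (1981), 135--141.
\bibitem{Brzezinski} T.~Brzezi\'nski, The structure of corings with a grouplike element, arXiv:math/0108117.
\bibitem{CU} G.~C\'ebron and M.~Ulrich, Haar states and L\'evy processes on the unitary dual group, \emph{J. Funct. Anal.} 270 (2016), 2769--2811.
\bibitem{CC} J.~R.~B. Cockett and G.~S.~H. Cruttwell, Differential structure, tangent structure, and SDG, \emph{Appl. Categ. Structures} 22 (2014), 331--417.
\bibitem{DAlesio} S.~D'Alesio, Noncommutative derived Poisson reduction, arXiv:2012.04451.
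\bibitem{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I (SGA 3)}, Lecture Notes in Math. 151, Springer, 1970.
\bibitem{FS} A.~Frabetti and I.~P. Shestakov, Loop of formal diffeomorphisms and Fa\`a di Bruno coloop bialgebra, arXiv:1807.10477.
\bibitem{FresseLie} B.~Fresse, Lie theory of formal groups over an operad, \emph{J. Algebra} 202 (1998), 455--511.
\bibitem{FresseFree} B.~Fresse, Cogroups in algebras over an operad are free algebras, \emph{Comment. Math. Helv.} 73 (1998), 637--676.
\bibitem{GK} V.~Ginzburg and M.~Kapranov, Koszul duality for operads, \emph{Duke Math. J.} 76 (1994), 203--272.
\bibitem{Holtkamp} R.~Holtkamp, On Hopf algebra structures over operads, arXiv:math/0407074.
\bibitem{ILL} S.~Ikonicoff, M.~Lanfranchi and J.-S.~P. Lemay, The Rosick\'y tangent categories of algebras over an operad, \emph{Higher Structures} 8 (2024).
\bibitem{KVV} D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, \emph{Foundations of free noncommutative function theory}, Math. Surveys Monogr. 199, Amer. Math. Soc., 2014.
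\bibitem{Kan} D.~M. Kan, On monoids and their dual, \emph{Bol. Soc. Mat. Mexicana} (2) 3 (1958), 52--61.
\bibitem{Kihara} H.~Kihara, Cogroups in the category of connected graded algebras whose inverse and antipode coincide, arXiv:1303.7350.
\bibitem{Lanfranchi} M.~Lanfranchi, The Lie group-Lie algebra correspondence in tangent categories, arXiv:2609.03449.
\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.
\bibitem{Shi} Z.~Shi, Groups graded by finite root systems, \emph{T\^ohoku Math. J.} 45 (1993), 89--108.
\bibitem{Sweedler} M.~E. Sweedler, \emph{Hopf algebras}, Benjamin, 1969.
\bibitem{Voiculescu} D.~Voiculescu, Dual algebraic structures on operator algebras related to free products, \emph{J. Operator Theory} 17 (1987), 85--98.
\bibitem{Zhang} J.~J. Zhang, H-algebras, \emph{Adv. Math.} 89 (1991), 144--191.
\end{thebibliography}

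\end{document}
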